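\documentclass[twocolumn,prl,amsmath,amssymb,10pt]{revtex4}

\begin{document}

\title{{\normalsize Proof of Chaotic Itinerancy in a Simple Ecological System}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chaotic itinerancy, the irregular wandering of a trajectory among destabilized attractors, is usually diagnosed by simulation. We prove that it occurs in the two coupled consumer-resource pairs for which Kim {\it et al.} reported it numerically. The proof is analytic. It covers every consumer growth rate and every half-saturation constant below the carrying capacity, provided that the consumer decay rate is small. We show that the four attractor ruins form a heteroclinic cycle, and derive the one-dimensional map that links successive bursts. Near a critical coupling, which we determine, the numbers of spikes in successive bursts can be chosen freely among any prescribed number of values. For a positive-measure set of couplings, the system has a strange attractor with a Sinai-Ruelle-Bowen measure. In both cases the trajectories spend an arbitrarily large fraction of their time arbitrarily close to the ruins.
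\end{abstract}

\maketitle

An attractor that loses its stability can go on shaping the dynamics around it. Trajectories still approach it and linger there before they leave along an unstable direction. When several such {\it attractor ruins} are visited in turn and the motion is chaotic, one speaks of chaotic itinerancy \cite{KT}. Two things must be shown to establish it in a given system: that the ruins are dynamically connected, and that the motion along the connections is chaotic. Both are global questions, and they are normally addressed by computer \cite{KT,JP}.

Kim {\it et al.} \cite{Kim} found a particularly simple example in two consumer-resource pairs that share their resources, a type of model whose chaos had been observed numerically by Vandermeer \cite{Vand}. They identified four ruins and their unstable directions. Their evidence for the connections, for chaos, and for a nearly one-dimensional return map came from simulation, and we know of no later proof. Analytic results on ecological chaos concern other systems, such as webs with a top predator \cite{Deng} or periodically forced pairs \cite{PZ}. In the present work, we prove chaotic itinerancy for the unmodified equations of Ref.~\cite{Kim}. We build on known ideas about heteroclinic cycles: their role in community assembly \cite{SR}, their resonances \cite{Res}, phase resetting \cite{AFRS}, and rank-one attractors near them \cite{Rank}. The new step is to establish the connections and to calculate the return map, including its fold, from the equations themselves.

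The populations $C_i$ of consumers and $R_i$ of resources obey
\begin{eqnarray}\label{model}
\dot C_i&=&C_i\,[af(R_i)+aDf(R_j)-b]\,,\nonumber\\
\dot R_i&=&f(R_i)\,[h(R_i)-C_i-DC_j]\,,
\end{eqnarray}
where $\{i,j\}=\{1,2\}$, $f(R)=R/(\kappa+R)$, and $h(R)=(1-R)(\kappa+R)$. Here $a$ and $b$ are the growth and decay rates of the consumers, $\kappa$ is the half-saturation constant, and $D$ is the coupling. Nonnegative solutions are bounded, as one sees by differentiating $C_1+C_2+a(R_1+R_2)$. We fix any $a>0$ and $0<\kappa<1$, and put $f_1=f(1)$. We let $\beta=b/(aD)$ range over any compact interval $\mathcal I$ that has $1-\kappa$ in its interior and satisfies
\begin{equation}\label{range}
\frac{1-\kappa}{1+\kappa}<\beta<\frac{1}{1+\kappa}\,.
\end{equation}
Thus $D$ is of the same order as $b$.

A period of bursting has four stages, $\rm S1$, $\rm S1'$, $\rm S2$, and $\rm S2'$ \cite{Kim}. The ruin of stage $\rm S1$ is the limit cycle $\Gamma_1$ of the pair $(C_1,R_1)$. For small $b$ it is a relaxation oscillation with one spike of $R_1$ per period \cite{Hsu}. Let $\Pi$ be its period and $m$ the time average of $C_1$ on it; neither depends on $D$. The ruin of stage $\rm S1'$ is the equilibrium $E_1$ with $R_1=C_2=0$, $R_2=r$, and $C_1=h(r)/D$, where $f(r)=\beta$. Equation~(\ref{range}) says that $(1-\kappa)/2<r<1$, so $h'(r)<0$ and $E_1$ is a sink in its plane. The ruins $\Gamma_2$ and $E_2$ are the mirror images.

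At $\Gamma_1$ the rare consumer $C_2$ decays at the mean rate $b(1-D)$, and at $E_1$ it grows at the rate $b(1-D)/D$. The rare resource grows at $\Gamma_1$ and decays at $E_1$, at the respective rates
\begin{equation}
\lambda=1-\frac{Dm}{\kappa}\,,\qquad c=\frac{h(r)}{D\kappa}-1\,.
\end{equation}
Both are positive for small $b$. We define
\begin{equation}\label{rho}
\ell=\lambda\Pi\,,\qquad \rho=\frac{cD}{\lambda}=\frac{h(r)-D\kappa}{\kappa-Dm}\,.
\end{equation}
The resonance condition $\rho=1$ reads $h(r)-\kappa+b(m-\kappa)/(a\beta)=0$. Since $m$ is bounded and $h(1-\kappa)=\kappa$, it has a simple root $\beta=1-\kappa+O(b)$. This defines the critical coupling
\begin{equation}\label{Dstar}
D_*=\frac{b}{a(1-\kappa)}\,[1+O(b)]\,,\qquad \frac{d\rho}{dD}(D_*)\neq0\,.
\end{equation}

A burst of pair $i$ is one passage along $\Gamma_i$ and $E_i$. Its {\it count} is its number of spikes, up to an additive constant common to all bursts. Our result is that, {\it for every integer $N\ge2$ and every sufficiently small $b>0$, the following statements hold.}

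(i) {\it For each $D$ with $\beta\in\mathcal I$, there is a heteroclinic cycle $\Gamma_1\to E_1\to\Gamma_2\to E_2\to\Gamma_1$. There are numbers $\nu$ and $n_{\min}$ such that every finite or infinite sequence of integers $n_k\ge n_{\min}$ with}
\begin{equation}\label{rule}
|n_{k+1}-\rho n_k-\nu|\le N
\end{equation}
{\it is the sequence of counts of a positive solution in which the two pairs burst alternately. For fixed small neighborhoods of the ruins, a burst of count $n$ spends the time $n\Pi+O(1)$ near $\Gamma_i$, $Dn\Pi+O(1)$ near $E_i$, and $O(1)$ elsewhere, as $n\to\infty$.}

(ii) {\it For all $D$ close to $D_*$ on at least one side, there is a compact hyperbolic set of such solutions on which the burst-to-burst map is conjugate to the full shift on $N$ symbols. The symbols are the counts $n,\dots,n+N-1$, where $n\to\infty$ as $D\to D_*$.}

(iii) {\it Every neighborhood of $D_*$ contains a positive-measure set of $D$ for which Eq.~(\ref{model}) has an ergodic Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent. It is carried by a compact set of such solutions, whose counts can be taken arbitrarily large, and it gives the time averages for a set of initial populations of positive volume.}

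We begin the proof with the transition $E_1\to\Gamma_2$. The unstable manifold of $E_1$ is a curve in the face $R_1=0$. In this face $\ln C_1-D\ln C_2$ decreases at the constant rate $b(1-D)$, so $C_1\to0$. The limit set of the curve is therefore a connected compact invariant set in the $(C_2,R_2)$ plane. Since $\Gamma_2$ is an attractor of the face, this set is $\Gamma_2$, or the equilibrium inside $\Gamma_2$, or a part of the $R_2$ axis. The last case is impossible, because $C_1,C_2\to0$ would force $R_2\to1$ and hence make $C_2$ grow.

To exclude the equilibrium, write its coordinates as $R_2=R_0$ and $C_2=p=h(R_0)$, where $f(R_0)=b/a$. Put $R=R_2$, $P=C_2+DC_1$, and $q=(C_2+D^2C_1)/P\in(D,1)$. Then
\begin{gather*}
\dot P=P(aqf-b)\,,\qquad \dot R=f\,(h-P)\,,\\
\dot q=af\,(q-D)(1-q)>0\,.
\end{gather*}
The Volterra-type function $V=P-p\ln P+aqR-b(R+\kappa\ln R)$ obeys
\begin{equation}\label{V}
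\dot V=(aqf-b)(h-p)+aR\dot q\,.
\end{equation}
In the variables $(DC_1,C_2,R)$ the equations are regular at $D=0$, and the unstable eigenvalue of $E_1$ tends to $a\beta>0$. The local unstable manifold therefore reaches $q\ge q_0>0$ while $R>(1-\kappa)/2$, with $q_0$ independent of $b$.

Suppose that the orbit tends to the equilibrium. At the last time when $R=(1-\kappa)/2$, we have $V\ge p-p\ln p+aq_0(1-\kappa)/2-b$. Afterwards $R$ stays where $h$ is increasing, so the first term of Eq.~(\ref{V}) is negative only if $aqf<b<af$. In that case $R=O(b)$, $h-p=O(b)$, and $b-aqf\le af(1-q)=\dot q/(q-D)$. Hence $\dot V\ge-O(b)\dot q$, and $V$ loses at most $O(b)$ in total. But the limiting value of $V$ is $p-p\ln p+O(b|\ln b|)$. This contradiction proves the connection.

The transition $\Gamma_1\to E_1$ takes place in the face $C_2=0$, and it is the origin of the chaos. Let $\gamma(t)$ be the solution on $\Gamma_1$ with $R_1$ maximal at $t=0$, and let $C^\gamma$ be its consumer component. We label the orbits asymptotic to $\gamma(t)$ as $t\to-\infty$ by the number $s$ in
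\begin{equation}\label{label}
\ln R_2(t)=-s+\int_0^t\Big(1-\frac{DC^\gamma}{\kappa}\Big)dt'+o(1)\,.
\end{equation}
Roughly, $s$ is the delay between the spike at $t=0$ and the return of $R_2$. A time shift by one period changes $s$ by $\ell$.

We claim that, for $s$ in any fixed compact interval and $b$ small, this spike is the last one and the orbit converges to $E_1$. The convergence is then exponential, and defines smooth functions $J$ and $Y$ by
\begin{eqnarray}\label{JY}
\int_{-\infty}^t f(R_2)\,dt'&=&\beta t+J(s)+o(1)\,,\nonumber\\
-\ln R_1(t)&=&ct+Y(s)+o(1)
\end{eqnarray}
as $t\to\infty$. The combination that will enter the return map is
\begin{equation}\label{G}
G(s)=Y(s)-c(1+D)J(s)/\beta\,.
\end{equation}
We also claim that $DG'-M\to0$ as $b\to0$, together with its $s$ derivatives and uniformly in $s$ and $\beta$, where
\begin{equation}\label{M}
M(s)=\frac{h(r)f_1}{\kappa\beta}\left[1-\int_{-\infty}^{\infty}\frac{\psi(s+t)\,w(t)}{f_1-\beta}\,dt\right].
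\end{equation}
Here $w(t)=\frac{d}{dt}f(\sigma(t))>0$ with $\sigma(t)=1/(1+e^{-t})$, and $\psi$ is the response function defined next.

Put $x=\ln C_1$ and $v=\ln R_1$. As $b\to0$, $\gamma$ converges on bounded time intervals to a spike $(C,R)$ of the isolated pair with $b=0$. This spike runs from $(C_-,0)$ to $(C_+,0)$, with $0<C_-<\kappa<C_+$ \cite{Hsu}. Let $\psi(t)$ be the linear response of the final value of $x$ to a unit displacement of $x$ at time $t$. In the coordinates $(x,v)$ the divergence of the flow is $fh'-\dot R/(\kappa+R)$. Liouville's formula for the area $\dot x\,\delta v-\dot v\,\delta x$ therefore gives
\begin{equation}\label{psi}
\psi=\frac{C-h(R)}{C_+-\kappa}\,Q\,,\qquad \dot\psi=\frac{aCf(R)}{C_+-\kappa}\,Q>0\,,
\end{equation}
where $Q(t)=\exp\int_t^\infty f(R)h'(R)\,dt'$. Thus $\psi$ is bounded and strictly increasing, with $\psi(0)=0$ and $\psi(\infty)=1$. Since $\int w\,dt=f_1$, it follows that
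\begin{equation}\label{fold}
M'<0\,,\qquad M(-\infty)>0>M(+\infty)\,.
\end{equation}
The two signs have an ecological meaning. If $R_2$ returns well before the last spike, it gives $C_2$ a head start. If it returns well after, $C_1$ has already declined and is slow to recover. Either way $R_1$ is suppressed less deeply, so $G$ has a maximum in between.

To prove the two claims, we split the orbit at the time $L=\ln^2D$. In this argument $K$ denotes positive constants independent of $b$, and the error estimates hold with any fixed number of $s$ derivatives. Let $\Phi(t,t')$ be the propagator of the isolated pair, linearized along $\gamma$ in the coordinates $(x,v)$. It satisfies $\|\Phi(t,t')\|\le Ke^{(t-t')/2}$ for all $t\ge t'$. For $0\le t'\le t\le L$, its first row is bounded and its second row is $O(L)$. Moreover, $\Phi_{xx}(L,t')\to\psi(t')$ for fixed $t'$ (proofs are in note \cite{prop}).

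The deviation $\delta$ of $(x,v)$ from $\gamma$, and the term $\zeta$ written $o(1)$ in Eq.~(\ref{label}), solve
\begin{eqnarray*}
\delta(t)&=&\int_{-\infty}^t\Phi(t,t')\,[aDf(R_2)\,{\bf e}_x+O(|\delta|^2)]\,dt'\,,\\
\zeta(t)&=&\int_{-\infty}^t[O(R_2)+O(D|\delta|)]\,dt'\,.
\end{eqnarray*}
On a half-line $t\le-t_*$, with $t_*$ large and fixed, these equations define a contraction in the norm $\sup e^{-3t/4}|\cdot|$, uniformly in $b$ and smoothly in $s$. There both $\delta$ and $R_2-\sigma(t-s)$ are $O(De^{3t/4})$. On $[-t_*,L]$ the equation $\dot R_2=R_2(1-R_2)+O(D)$ gives $R_2=\sigma(t-s)+O(D)$. The bounds on $\Phi$ then give $\delta=O(DL^2)$, and show that the quadratic terms contribute $O(D^2L^6)$. Since $w$ and its derivatives are $O(e^{-|t|})$, dominated convergence yields
\begin{eqnarray}\label{atL}
D^{-1}\partial_s x(L)&\to&-a\int\psi(s+t)\,w(t)\,dt\,,\nonumber\\
\partial_s\int_{-\infty}^Lf(R_2)\,dt&\to&-f_1\,,\qquad \partial_s v(L)\to0\,.
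\end{eqnarray}
In addition, $C_1(L)\to C_+$ and $R_1(L)=O(e^{-L/K})$. The latter is {\it negligible}, by which we mean smaller than every power of $D$.

For $t\ge L$ we use $Z=DC_1$. When $R_1=0$, the equations $\dot Z=aDZ[f(R_2)-\beta]$ and $\dot R_2=f(R_2)[h(R_2)-Z]$ form a slow-fast system. The decreasing branch of $h(R_2)=Z$ is normally attracting over a neighborhood of $0\le Z\le h(r)$. By Fenichel's theorem \cite{Fen}, it perturbs to an invariant curve $R_2=H(Z)$ that is $O(D)$-close to it with derivatives. The curve contains the nearby equilibria, so $H(0)=1$ and $H(h(r))=r$, and $H'\le-1/K$.

With $R_1$ restored, the distance $d=R_2-H(Z)$ obeys $\dot d=-\omega d+O(R_1)$, where $\omega\ge1/K$ for small $d$. Since $d$ is small after a bounded time, $d(L)$ is negligible. Both $R_1$ and $d$ continue to decay exponentially as long as $C_1>(\kappa+C_+)/2$. Meanwhile
\begin{equation}\label{slow}
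\dot x=aD\,[f(H(Z)+d)-\beta]+af(R_1)\,.
\end{equation}
At $d=R_1=0$ the right-hand side is positive for $Z<h(r)$, and its $x$ derivative is at most $-D^2/K$. Hence the condition on $C_1$ never fails, and the orbit converges to $E_1$ without another spike. This is the first claim, and by symmetry it completes the heteroclinic cycle.

For the second claim, Eqs.~(\ref{JY}) and (\ref{G}) give, up to a term independent of $s$,
\begin{equation}\label{split}
\frac Gc=-\frac{v(L)}{c}-\frac{1+D}{\beta}\int_{-\infty}^Lf(R_2)\,dt+\Lambda\,,
\end{equation}
where $\Lambda=\int_L^\infty\varphi\,dt$ and
\[
\varphi=-\dot v/c-1-(1+D)[f(R_2)-\beta]/\beta\,.
\]
We regard $\Lambda$ as a function of $(x,d,R_1)$ at time $L$. For negligible $d$ and $R_1$, the variational equation in these coordinates is triangular apart from negligible entries, and its diagonal entries are at most $-D^2/K$. All derivatives of the vector field and of $\varphi$ are $O(1/D)$. By induction on the order, each derivative of the flow is bounded by $D^{-K}e^{-D^2(t-L)/K}$, and so each derivative of $\Lambda$ is bounded by a power of $1/D$. We may therefore set $d=R_1=0$ with negligible error.

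On the invariant curve, $d\Lambda/dx=-\varphi/\dot x$ exactly. At $C_1=O(1)$ we have $\varphi=-f_1/\beta+O(D)$, and thus
\begin{equation}\label{Lam}
D\,\frac{d\Lambda}{dx}=\frac{f_1}{a\beta(f_1-\beta)}+O(D)\,,
\end{equation}
where the $x$ derivatives of the remainder are also $O(D)$. We now differentiate Eq.~(\ref{split}), insert Eqs.~(\ref{atL}) and (\ref{Lam}), and use $Dc=h(r)/\kappa+O(D)$. The result is Eq.~(\ref{M}), as claimed.

To derive the return map, we now fix $b$ and let the count $n$ become large. Let $\Sigma_1$ be a small section $C_1={\rm const}$ across the unstable manifold of $E_2$, close to $E_2$. Its coordinates are $R_2$ and $y\in\mathbb R^2$, the deviation of $(C_2,R_1)$ from that manifold. We identify $\Sigma_1$ with its mirror image $\Sigma_2$. The burst-to-burst map $F$ is the passage from $\Sigma_1$ to $\Sigma_2$, and $F^2$ is a Poincar\'e map of the flow.

When $R_2=0$, the orbit of $y$ approaches $\gamma(t-t_0(y))$ with a smooth asymptotic phase $t_0$. Up to the time $t_0+n\Pi$, an infinitesimal $R_2$ grows along it by the factor $\exp[n\ell+A(y)+o(1)]$, with $A$ smooth. We define the {\it depth} of the rare resource on $\Sigma_1$ as
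\begin{equation}
u=-\ln R_2-A(y)=n\ell+s\,,
\end{equation}
and take $s$ in the compact interval considered above. The passage estimate of note \cite{pass} shows that the orbit leaves $\Gamma_1$ along the connection labeled $s$, whose time origin falls at $t_0+n\Pi$. Thus $n$ is the count. Here and below the errors are $O(\theta^n)$ with $\theta<1$, together with any fixed number of derivatives in $(s,y,D)$.

Let $t_1$ be the time from this origin to the arrival at $\Sigma_2$. It is determined by $X=\ln C_2-D\ln C_1$, for which Eq.~(\ref{model}) gives exactly
\begin{equation}\label{X}
\dot X=a(1-D^2)f(R_2)-b(1-D)\,.
\end{equation}
We integrate from $\Sigma_1$, where $X=X_0(y)$, to $\Sigma_2$. Using Eq.~(\ref{JY}), $b=aD\beta$, and the passage estimate at $E_1$, we find
\[
t_1=D(n\Pi+t_0)-\frac{(1+D)J(s)}{\beta}-\frac{X_0(y)}{a\beta(1-D)}+{\rm const}\,.
\]
This proves the residence times in (i). It also shows that the orbit leaves $E_1$ exponentially close to its unstable manifold. The new depth is $ct_1+Y(s)+{\rm const}$, and $cD\Pi=\rho\ell$. Hence $F$ takes the form
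\begin{eqnarray}\label{map}
\bar u&=&\rho n\ell+G(s)+B(y)+O(\theta^n)\,,\nonumber\\
\bar y&=&O(\theta^n)\,,
\end{eqnarray}
where $B=cD\,\{t_0-X_0/[b(1-D)]\}+{\rm const}$. The return map is one-dimensional up to an exponentially small error.

We shall need the fact that $\nabla B(0)\ne0$. In the face $R_2=0$, both $t_0$ and $X/[b(1-D)]$ decrease at unit rate along the flow, so $B$ extends to a local first integral. Near $\Gamma_1$ the gradient of $t_0$ is bounded, whereas $\partial X/\partial C_2=1/C_2$ diverges. The gradient of this integral is thus nonzero there, and hence along the whole orbit. Its restriction to a transversal section is then nonzero as well.

We can now prove (i) and (ii). By Eq.~(\ref{fold}), $M$ is negative and bounded away from zero for large $s$, while $D\ell$ stays bounded as $b\to0$ \cite{Hsu}. Choosing first a long interval $W$ and then a small $b$, we obtain
\begin{equation}\label{stretch}
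G'<-2\ \ {\rm on}\ W\,,\qquad |G(W)|>2N\ell+|W|+2\,,
\end{equation}
and $\ell>|W|$, where $|\cdot|$ denotes length. Let $U$ be a small disk about $y=0$ on which $|B(y)-B(0)|<1/2$. The boxes $\mathcal B_n=(n\ell+W)\times U$ are disjoint. Define $\nu\ell$ as the midpoint of $G(W)+B(0)$ minus the midpoint of $W$.

For large $n$, Eqs.~(\ref{map}) and (\ref{stretch}) show that $F(\mathcal B_n)$ crosses $\mathcal B_{n'}$ completely in the $u$ direction, with $\bar y$ inside $U$, whenever $|n'-\rho n-\nu|\le N$. Up to $O(\theta^n)$, the Jacobian of $F$ has the first row $(G',\nabla B)$ and vanishes otherwise. For small fixed $\eta$, the cone $|\delta y|\le\eta|\delta u|$ is therefore mapped into itself and expanded, and vectors whose images lie outside it are contracted. These are the Conley-Moser conditions \cite{Moser}. Every bi-infinite sequence obeying Eq.~(\ref{rule}) is thus followed by exactly one orbit, and every finite or one-sided sequence by at least one. This proves (i).

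For (ii), choose $\nu'\ne0$ within $1/4$ of $\nu(D_*)$. Take $D$ on the side of $D_*$ where $1-\rho$ has the sign of $\nu'$, and let $n$ be the integer nearest to $\nu'/(1-\rho)$. Then $n\to\infty$ as $D\to D_*$, and eventually $|(1-\rho)n-\nu|<1/2$. All transitions among $n,\dots,n+N-1$ then obey Eq.~(\ref{rule}). The invariant set in these $N$ boxes is a hyperbolic horseshoe, with topological entropy $\ln N$ per burst.

A horseshoe does not attract, so for (iii) we turn to the fold of $G$. Take $D=D_*$. By Eq.~(\ref{fold}), $G$ has a critical point $s_c$ near the zero of $M$. There $-G''$ is positive and of order $1/D$, and $G'''=O(1/D)$ nearby. Put $s=s_c+\epsilon\xi$ with $\epsilon=-2/G''(s_c)$. For each large $n$, parametrize the couplings near $D_*$ by $\mu=(\rho-1)n\ell$. By Eq.~(\ref{Dstar}), $D-D_*$ and its $\mu$ derivatives are $O(1/n)$ for bounded $\mu$. With $\bar u=n\ell+s_c+\epsilon\bar\xi$, the map (\ref{map}) therefore converges as $n\to\infty$, in the $C^3$ norm in $(\xi,y,\mu)$, to
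\begin{equation}\label{quad}
\bar\xi=\alpha-\xi^2+g(\xi)+\frac{B(y)-B(0)}{\epsilon}\,,\qquad \bar y=0\,.
\end{equation}
Here $\alpha=[\mu+G(s_c)+B(0)-s_c]/\epsilon$, and $\|g\|_{C^3}=O(b)$ on bounded intervals.

We check the hypotheses of the theorem of Wang and Young, stated in note \cite{WY}. Let $\alpha_0\approx1.544$ be the real root of $\alpha^3-2\alpha^2+2\alpha-2$. The map $\alpha_0-\xi^2$ sends $I=[-1,1.57]$ into its interior. The third iterate of its critical point is the repelling fixed point $\xi_+=(\sqrt{1+4\alpha}-1)/2$, because $\alpha-\alpha^2+\xi_+=0$ at $\alpha_0$. This relation is crossed transversally, since its $\alpha$ derivative $1-2\alpha+(1+4\alpha)^{-1/2}$ is negative. For small $b$ these properties persist in Eq.~(\ref{quad}) at a nearby $\alpha$, and so does the negative Schwarzian derivative. Every periodic orbit lies between the first two iterates of the critical point, and is repelling by Singer's theorem \cite{Singer}. Finally, $\nabla B(0)\ne0$, and we restrict $y$ to a disk so small that $\bar\xi$ stays inside $I$.

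Consequently, for every large $n$, $F$ has an SRB measure for a positive-measure set of $D$ within $O(1/n)$ of $D_*$. By Eq.~(\ref{map}), $F$ contracts all two-dimensional areas, so the two remaining Lyapunov exponents are negative. The measure thus has an ergodic SRB component for $F^2$ whose basin has positive volume \cite{PS}. Its suspension under the flow is the measure in (iii), and the proof is complete.

The return map also bears on the prognosis and control of bursts, which were explored numerically in Ref.~\cite{Kim}. On the horseshoe, no record of past counts rules out any of the $N$ possible next counts. In contrast, the present depth determines the next one up to $O(\theta^n)$, so the informative quantity is the abundance of the rare resource. It is a precise control as well: for the bursts constructed here, dividing $R_2$ by $e^{j\ell}$ on $\Sigma_1$ adds exactly $j$ spikes.

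In summary, we proved that two coupled consumer-resource pairs exhibit chaotic itinerancy, with arbitrarily large entropy per burst on hyperbolic sets and with observable chaos on strange attractors. Both follow from the monotone response (\ref{psi}) of a single spike. Being hyperbolic, the sets in (ii) survive small smooth changes of the model, including differences between the two pairs. The result has two limitations. First, the bound on $b$ is not explicit, and the main parameter set simulated in Ref.~\cite{Kim} is not covered \cite{point}. Second, the attractors in (iii) are narrow: each has a constant count, and its chaos resides in the delay $s$. Whether a single attractor can be proved to carry aperiodic counts remains open.

\begin{thebibliography}{99}

\bibitem{KT}
K. Kaneko and I. Tsuda, Chaos {\bf 13}, 926 (2003).

\bibitem{JP}
W. Jaworek and P. Pilarczyk, arXiv:2608.17905.

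\bibitem{Kim}
P.-J. Kim, T.-W. Ko, H. Jeong, K. J. Lee, and S. K. Han, {\it Emergence of Chaotic Itinerancy in Simple Ecological Systems}, arXiv:nlin/0612004.

\bibitem{Vand}
J. Vandermeer, Am. Nat. {\bf 141}, 687 (1993); {\bf 163}, 857 (2004).

\bibitem{Deng}
B. Deng, Chaos {\bf 11}, 514 (2001); B. Bockelman and B. Deng, Int. J. Bifurcation Chaos {\bf 15}, 3481 (2005).

\bibitem{PZ}
M. Pireddu and F. Zanolin, arXiv:0805.4367.

\bibitem{SR}
S. J. Schreiber and S. Rittenhouse, Oikos {\bf 105}, 349 (2004).

\bibitem{Res}
C. M. Postlethwaite and J. H. P. Dawes, arXiv:0906.4591; V. Kirk, C. M. Postlethwaite, and A. M. Rucklidge, SIAM J. Appl. Dyn. Syst. {\bf 11}, 1360 (2012).

\bibitem{AFRS}
P. Ashwin, M. Field, A. M. Rucklidge, and R. Sturman, Chaos {\bf 13}, 973 (2003).

\bibitem{Rank}
Q. Wang and W. Ott, arXiv:0802.4283; A. Mohapatra and W. Ott, SIAM J. Appl. Dyn. Syst. {\bf 14}, 107 (2015); A. A. P. Rodrigues, arXiv:2010.05776.

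\bibitem{Hsu}
We use two results on the isolated pair. If $0<b/a<(1-\kappa)/(1+\kappa)$, it has a unique limit cycle, which is hyperbolic and attracts every positive orbit except the equilibrium: K.-S. Cheng, SIAM J. Math. Anal. {\bf 12}, 541 (1981); L.-P. Liou and K.-S. Cheng, {\it ibid.} {\bf 19}, 867 (1988). As $b\to0$, the cycle converges to a loop formed by an orbit of the $b=0$ system from $(C_-,0)$ to $(C_+,0)$, with $0<C_-<\kappa<C_+$, and the segment between these points; moreover $b\Pi\to\ln(C_+/C_-)$: T.-H. Hsu, arXiv:1801.02590, Theorems 2.1 and 3.1.

\bibitem{prop}
Along $\gamma$, the entry $\partial\dot v/\partial x$ of the Jacobian is bounded, $\partial\dot x/\partial x=0$, and the other two entries are $O(R_1)$. In the norm $|\delta x|+\eta|\delta v|$ with $\eta$ small, the growth rate is thus at most $1/4$ whenever $R_1$ is below a small fixed level. That level is exceeded for a bounded time in each period, and $\Pi\to\infty$. This gives the first bound. On $[0,L]$, $C_1$ comes close to $C_+>\kappa$ in bounded time and stays there because $bL\to0$, so $R_1\le Ke^{-t/K}$. Let $S(t)=|\delta v(t')|+\max_{[t',t]}|\delta x|$. Then $|\delta v|\le K(1+t)S$ and $|\delta\dot x|\le K(1+t)e^{-t/K}S$. Gronwall's inequality bounds $S$, which gives the bounds on the rows. The last inequality also shows that $\delta x$ changes arbitrarily little after a large fixed time, uniformly in $b$. Convergence on bounded intervals then gives $\Phi_{xx}(L,t')\to\psi(t')$.

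\bibitem{Fen}
N. Fenichel, J. Differ. Equations {\bf 31}, 53 (1979).

\bibitem{pass}
This is the boundary-value method of L. P. Shilnikov, Math. USSR Sb. {\bf 3}, 353 (1967), and X.-B. Lin, Proc. R. Soc. Edinburgh A {\bf 116}, 295 (1990). Let $0$ be a hyperbolic fixed point of a smooth family of diffeomorphisms, with its local invariant manifolds straightened. Consider an orbit $z_0,\dots,z_n$ near $0$. Let $z^+_j$ ($j\ge0$) be the stable orbit that starts from the stable coordinates of $z_0$, and $z^-_j$ ($j\le0$) the unstable orbit that ends at the unstable coordinate of $z_n$. Then $z_j=z^+_j+z^-_{j-n}+O(\theta^n)$, with derivatives in $z_0^\pm$ and in the parameters. Indeed, the sum solves the boundary-value problem up to a residual $O(\theta^n)$, because $|z^+_j||z^-_{j-n}|=O(\theta^n)$. The same holds for the derivatives of the residual, and hyperbolicity makes the linearized problem invertible in the supremum norm, uniformly in $n$. Hence, for smooth $\phi$ with $\phi(0)=0$ and a slightly larger $\theta<1$,
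\[
\sum_{j=0}^{n-1}\phi(z_j)=\sum_{j\ge0}\phi(z^+_j)+\sum_{j<0}\phi(z^-_j)+O(\theta^n)\,.
\]
We apply this to the Poincar\'e map of $\Gamma_1$ and to the time-one map at $E_1$. For $\phi$ we take the one-step increments of time, of the logarithms of the populations, and of $\int f(R_2)dt$, each minus its value at the fixed point. These are smooth even where populations vanish. At $\Gamma_1$, the formula for $\ln R_2$ says that the label (\ref{label}) of the outgoing orbit is $u-n\ell+O(\theta^n)$. At $E_1$, the formula for $\ln C_2$ fixes the outgoing coordinate in the same way. In both cases the implicit function theorem recovers $z^-_0$ from the entry data and preserves the error bounds. The remaining parts of a burst take bounded time.

\bibitem{Moser}
J. Moser, {\it Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973), Chap.~III; in higher dimensions, S. Wiggins, {\it Global Bifurcations and Chaos} (Springer, 1988), Sec.~2.3.

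\bibitem{WY}
Q. Wang and L.-S. Young, Ann. Math. {\bf 167}, 349 (2008), Secs.~1 and 2. Let $I$ be an interval and $U$ a disk of any dimension. Let $T_\alpha:I\times U\to{\rm int}\,I$ be a $C^3$ family. Suppose that three conditions hold at some $\alpha$. (a) $T_\alpha(\cdot,0)$ is a Misiurewicz map. For this it suffices that the Schwarzian derivative is negative, the critical points are nondegenerate, their forward orbits stay away from the critical set, and all periodic orbits are repelling. (b) Each critical value, and the continuation of the point with the same itinerary, have different $\alpha$ derivatives. (c) $\nabla_yT_\alpha\ne0$ at each critical point. Then every family of embeddings of $I\times U$ that is sufficiently $C^3$-close to $(T_\alpha,0)$ has an SRB measure for a positive-measure set of $\alpha$. An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

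\bibitem{Singer}
D. Singer, SIAM J. Appl. Math. {\bf 35}, 260 (1978). For an interval map with negative Schwarzian derivative, every nonrepelling periodic orbit attracts a critical point or an endpoint.

\bibitem{PS}
C. Pugh and M. Shub, Trans. Am. Math. Soc. {\bf 312}, 1 (1989); L.-S. Young, J. Stat. Phys. {\bf 108}, 733 (2002). An SRB measure without zero exponents has ergodic SRB components whose basins have positive volume.

\bibitem{point}
The values $a=2$, $b=0.82$, $\kappa=0.33$, and $D=0.57$ satisfy Eq.~(\ref{range}). However, they give $h(r)\approx0.181$ and $D\kappa\approx0.188$, so $c$ is slightly negative and $E_1$ has a second, weak unstable direction.

\end{thebibliography}
\end{document}
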